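\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{2,v}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oL}{\overline{L}}

\title[A lifting argument for stable surfaces]{A lifting argument for the properness of the moduli of stable surfaces over $\Z[1/30]$}
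\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arvidsson, Bernasconi and Patakfalvi proved that locally stable reduction implies the properness of the moduli stack of stable surfaces over $\Z[1/30]$. We give a short proof. The depth estimate behind the theorem is obtained by lifting functions from the special fibre. Beyond the minimal model program and the dlt case, this needs only birational vanishing on a regular surface and Nakayama's lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stable curves form a proper moduli stack over $\Z$ by the work of Deligne and Mumford \cite{DM69}. Their two-dimensional counterparts are the stable surfaces of Koll\'ar and Shepherd-Barron \cite{KSB88}, whose moduli theory in characteristic $0$ is presented in \cite{Kol23}. Over $\Z[1/30]$, the stack $\Mbar$ of stable surfaces of volume $v$ is separated and of finite type \cite{BMP23}. We reprove the following theorem of Arvidsson, Bernasconi and Patakfalvi \cite{ABP24}. Its hypothesis is recalled in Section~\ref{ss-proper}.

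\begin{theorem}\label{t-main}
If locally stable reduction \textup{(LSR)} holds for surfaces, then $\Mbar$ is proper over $\Z[1/30]$.
\end{theorem}

The central difficulty, isolated by Posva \cite{Pos24}, is to show that the limit produced by the minimal model program (MMP) is $(S_2)$. In characteristic $0$ this is due to Alexeev \cite{Ale08}. In general it comes from the next statement, whose case $D=0$ is the main technical result of \cite{ABP24}.

\begin{theorem}\label{t-depth}
Let $X$ be the spectrum of a $3$-dimensional excellent normal local ring with a dualising complex. Assume that the closed point $x$ has perfect residue field of characteristic different from $2$, $3$ and $5$. Let $(X,X_0+\Delta)$ be log canonical, where $X_0=(t=0)$ is a Cartier divisor through $x$.
\begin{enumerate}
\item For every reduced divisor $0\le D\le\Delta$, the sheaf $\MO_X(-D)$ is Cohen--Macaulay. In particular, $X$ is $(S_3)$ and $X_0$ is $(S_2)$.
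\item If $(X,\Delta)$ is not plt, then it has exactly one log canonical centre $C$ of codimension at least $2$, and $\MO_C$ is a DVR with uniformiser $t$. Moreover, the normalisation of $X_0$, with the different of $\Delta$, is not plt.
\end{enumerate}
\end{theorem}

We know of two earlier proofs that $X$ is $(S_3)$. Both work on a crepant model $g\colon Y\to X$ with exceptional divisor $E$, and both begin with a $3$-dimensional vanishing theorem, proved by repeated restriction to $E$. For this, \cite{ABP24} develops \'etale-dlt models and vanishing on semi-log canonical surfaces, while Arvidsson's simplification \cite{Arv23} uses the MMP without $\Q$-factoriality. Duality and a spectral sequence then identify $H^2_x(\MO_X)$ with the torsion of $R^1g_*\MO_E$. Finally, this torsion is excluded using the normality of $C$ \cite{AP23} and Raynaud's theorem on cohomological flatness \cite{Ray70}.

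Our proof restricts once, to $Y_0=g^*X_0$, and does not study the fibration $E\to C$. We have to lift a given function on $X_0\setminus\{x\}$ to $X$. It extends to $Y_0$, and it is constant on the reduced fibre over $x$. After subtracting that constant, it becomes a section of $\MO_Y(-E)|_{Y_0}$. This sheaf has no $H^1$, by birational vanishing for surfaces, so the section lifts by Nakayama's lemma. None of the steps in the previous paragraph is needed as an input. Like the earlier proofs, we use the $3$-fold MMP and the Cohen--Macaulay property of dlt $3$-folds.

Theorem~\ref{t-depth} has the following consequence for families.

\begin{theorem}\label{t-families}
Let $(X,\Delta)$ be a locally stable family of surfaces over an excellent DVR with perfect residue field $k$ of characteristic $p>5$.
\begin{enumerate}
\item $X$ is Cohen--Macaulay along $X_k$, and $(X_k,\Diff_{X_k}(\Delta))$ is slc.
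\item If $\Delta=0$, then $\omega_X^{[m]}$ is Cohen--Macaulay along $X_k$ for every $m\in\Z$.
\end{enumerate}
\end{theorem}

Part (a) is proved in \cite{ABP24} with the help of Posva's work \cite{Pos21}. Part (b) gives Koll\'ar's base change condition, which is part of the definition of $\Mbar$. It is not treated separately in \cite{ABP24}. We include it because the usual argument with index one covers does not apply when $p$ divides the index.

Section~\ref{s-prelim} lists the results that we quote. Section~\ref{s-depth} proves Theorem~\ref{t-depth}, and is the part which replaces the arguments of \cite{ABP24,Arv23}. Section~\ref{s-families} deduces Theorems~\ref{t-families} and~\ref{t-main}. The passage to non-normal surfaces, for which \cite{ABP24} refers to \cite{Pos21,Pos24}, becomes short once Theorem~\ref{t-depth} is available, so we prove it as well.

\begin{remark}
A model with $-E$ nef, and the observation that log canonicity makes $E\cap Y_0$ generically reduced, both occur in \cite{ABP24}. The vanishing of $R^1g_*\MO_Y(-E)$ is known without the divisor $X_0$ \cite{ABP24,Arv23,AB26}; we do not recover that generality. Deducing vanishing from a Cartier divisor by Nakayama's lemma is the device of Elkik \cite{Elk78}. The regularity of $C$ is a special case of \cite{AP23}, and for families the depth of $D$ also follows from \cite{Pos21}. The construction of stable limits follows the plan of \cite[Section 2.4]{Kol23} and \cite[Section 6]{Pos24}. Gluing by means of invariant sections is familiar from semi-log canonical abundance, see \cite{Fuj00}.
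\end{remark}

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

Schemes are quasi-projective over an excellent local ring with a dualising complex, and dimension is absolute dimension. Boundaries are $\Q$-divisors. We follow \cite{Kol13} for singularities of pairs and for the different $\Diff$. We abbreviate log canonical, semi-log canonical and Cohen--Macaulay to lc, slc and CM.

Let $R$ be a DVR with residue field $k$. A \emph{locally stable family of surfaces} is a pair $(X,\Delta)$, flat and of finite type over $R$ and of pure relative dimension $2$, such that $(X,\Delta+X_k)$ is slc. It is \emph{stable} if it is projective and $K_X+\Delta$ is ample.

The stack $\Mbar$ parametrises flat proper families $X\to T$ whose geometric fibres are connected slc surfaces with $K$ ample and $K^2=v$, and which satisfy \emph{Koll\'ar's condition}: every $\omega_{X/T}^{[m]}$ commutes with base change \cite[Section 1.3]{Pat17}. It is a separated Artin stack of finite type over $\Z[1/30]$ with finite diagonal \cite[Corollary 10.2]{BMP23}.

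\subsection{Results on 3-folds}

\begin{theorem}[{\cite[Proposition 2.14, Theorem G]{BMP23}}]\label{t-mmp}
Let $T$ be an integral local scheme of positive dimension, with residue characteristic different from $2$, $3$ and $5$. Consider $3$-dimensional pairs which are projective and surjective over $T$. They admit projective log resolutions. If such a pair $(W,\Gamma)$ is $\Q$-factorial and dlt, with $K_W+\Gamma$ pseudo-effective over $T$, then there is a $(K_W+\Gamma)$-MMP over $T$ ending with a $\Q$-factorial dlt minimal model.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.3 and 3.1]{BK23}}]\label{t-bk}
Let $(X,\Delta)$ be a $3$-dimensional dlt pair whose closed points have perfect residue fields of characteristic different from $2$, $3$ and $5$. Let $M$ be a $\Z$-divisor such that $M+\Delta'$ is $\Q$-Cartier for some $0\le\Delta'\le\Delta$. Then $\MO_X(M)$ is CM.
\end{theorem}

This rests on \cite{ABL22} in positive residue characteristic, and on \cite{Mur21} in characteristic $0$.

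\subsection{Results on surfaces}

\begin{theorem}[{\cite[Theorem 10.4]{Kol13}}]\label{t-van}
Let $V$ be a regular surface, proper and generically finite over a $2$-dimensional local scheme. Let $M$ be a $\Z$-divisor with $M\equiv K_V+\Phi$ over the base, where $\Phi\ge0$ and $\lfloor\Phi\rfloor=0$. Then $H^1(V,\MO_V(M))=0$.
\end{theorem}

To match the statement in \cite{Kol13}, note that the non-exceptional part of $\Phi$ is nef over the base.

\begin{lemma}\label{l-nodes}
Let $(X,\Sigma+\Delta)$ be lc with $\Sigma$ reduced, and let $\xi$ be a codimension $1$ point of $\Sigma$.
\begin{enumerate}
\item $\Sigma$ is regular or nodal at $\xi$. In the nodal case, $\Delta=0$ near $\xi$.
\item Suppose that $\Sigma=\Sigma_1+\Sigma_2$, that both summands contain $\xi$, and that $\Sigma_1$ is Cartier. Then $X$, $\Sigma_1$ and $\Sigma_2$ are regular at $\xi$, and $\Sigma_1$ and $\Sigma_2$ are transversal there.
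\item On the normalisation $\Sigma^n$, the different is effective and $(\Sigma^n,\Diff(\Delta))$ is lc. A point above $\xi$ has coefficient $1$ exactly when $(X,\Sigma+\Delta)$ is not plt at $\xi$. This is the case when $\xi$ is a node.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Theorem 2.31]{Kol13}. For (b), the components of a reducible node are regular and transversal, and a scheme is regular along a regular Cartier divisor. Part (c) is adjunction, together with its inversion for surfaces \cite[Sections 3.3 and 4.1]{Kol13}.
\end{proof}

\subsection{Normalisation of slc pairs}\label{ss-normalisation}

We recall some facts from \cite[Section 5.1]{Kol13}. Let $(X,\Delta)$ be slc, with $2$ invertible. Write $\oX$ for the normalisation, $\oD\subset\oX$ for the conductor, and $B$ for the normalisation of $\oD$. Exchanging the branches of the nodes gives an involution $\tau$ of $B$, which preserves $\Diff_B(\overline\Delta)$.

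Let $L$ be an $(S_2)$ sheaf on $X$ which is invertible in codimension $1$, and let $\oL$ be its reflexive pull-back to $\oX$. Then $\tau$ acts on the pull-back of $L$ to the generic points of $B$. A section of $\oL$ descends to $L$ if and only if its restriction to those points is $\tau$-invariant. For $L=\omega_X^{[m]}$ with $m$ even, the Poincar\'e residue identifies this action with the natural action on $\omega_B^{\otimes m}$.

If $\tau$ acts on a module $N$, we write $N^-$ for the anti-invariant direct summand.

\section{Depth of log canonical 3-folds along a Cartier divisor}\label{s-depth}

If $(X,\Delta)$ is plt, then Theorem~\ref{t-depth} follows from Theorem~\ref{t-bk} with $M=-D$ and $\Delta'=D$. We may therefore work in the following situation.

\begin{setting}
Let $(X,X_0+\Delta)$ and $D$ be as in Theorem~\ref{t-depth}, with $(X,\Delta)$ not plt. Put $k=k(x)$ and $U=X_0\setminus\{x\}$. Fix a finite non-empty set $\mathcal P$ of exceptional divisors over $X$ with discrepancy $-1$ for $(X,\Delta)$. Their centres are not contained in $X_0$, because $(X,X_0+\Delta)$ is lc.
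\end{setting}

\subsection{Construction of a crepant model}

\begin{lemma}\label{l-model}
There is a projective birational morphism $g\colon Y\to X$, with $Y$ $\Q$-factorial and klt, which has the following properties. Here $E$ is the reduced exceptional divisor, $\Delta_Y=g_*^{-1}\Delta+E$, $Y_0=g^*X_0$ and $F=g^{-1}(x)_{\rm red}$.
\begin{enumerate}
\item $K_Y+\Delta_Y=g^*(K_X+\Delta)$. Hence $(Y,Y_0+\Delta_Y)$ is lc.
\item $g(E)$ contains the centres of the members of $\mathcal P$, and $F\subset E$.
\item $F$ is a curve with $H^0(F,\MO_F)=k$, and $g$ is an isomorphism over a neighbourhood of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a projective log resolution $W\to X$ on which the members of $\mathcal P$ appear. Let $E_W$ be the sum of the exceptional divisors of discrepancy $-1$. Let $A_i$ be the other exceptional divisors, with discrepancies $a_i>-1$, and let $\Gamma$ be the strict transform of $\Delta$ plus $\sum A_i$. Then
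\[
K_W+\Gamma\sim_{\Q,X}A-E_W,\qquad A=\sum(1+a_i)A_i .
\]
Let $Y$ be a minimal model of $(W,\Gamma)$ over $X$. The push-forward of $A-E_W$ to $Y$ is nef and exceptional, so it is anti-effective by the negativity lemma. Thus every $A_i$ is contracted and $-E$ is nef. This gives (a).

On a common resolution, with maps $\alpha$ to $W$ and $\beta$ to $Y$, the minimal model satisfies $\alpha^*(A-E_W)\ge\beta^*(-E)$. So every member of $\mathcal P$ occurs in $\beta^*E$, and its centre lies in $g(E)$. In particular $E\ne0$, so $E$ meets $F$. Since $F$ is connected and $-E$ is nef, we get $F\subset E$.

By (a), no component of $E$ lies in $Y_0$. Therefore $F$ has dimension at most $1$, and the fibres over points of $U$ are finite. Zariski's main theorem shows that $g$ is an isomorphism near $U$, and that $F$ is not a point. Finally, $F$ is reduced and geometrically connected over the perfect field $k$, so $H^0(F,\MO_F)=k$.
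\end{proof}

\subsection{Lifting functions from the special fibre}

Set
\[
D_Y=g_*^{-1}D,\qquad \cL=\MO_Y(-E-D_Y),\qquad \cL_0=\cL/t\cL .
\]
The surface $Y_0$ is reduced and shares no component with $E+D_Y$, so $\cL_0$ is an ideal of $\MO_{Y_0}$. By Theorem~\ref{t-bk}, both $\MO_{Y_0}$ and $\cL_0$ are $(S_2)$. Hence membership in either sheaf can be tested at the codimension $1$ points $\xi$ of $Y_0$. Lemma~\ref{l-nodes}(b) gives:
\begin{equation}\label{e-transversal}
\text{if }\xi\in E+D_Y,\text{ then }\MO_{Y_0,\xi}\text{ is a DVR with maximal ideal }\cL_{0,\xi}.
\end{equation}
As $F\subset E$, this applies to all generic points of $F$.

\begin{proposition}\label{p-lift}
The restriction $H^0(Y,\cL)\to H^0(Y_0,\cL_0)$ is surjective.
\end{proposition}

\begin{proof}
Let $\mu\colon V\to Y_0$ be a resolution of the normalisation of $Y_0$. Let $\Theta$ be the crepant pull-back of the different, so that
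\[
K_V+\Theta\sim_\Q\mu^*(K_Y+Y_0+\Delta_Y)\equiv0 .
\]
Then $-\lfloor\Theta\rfloor\equiv K_V+\{\Theta\}$. Put $\cJ=\mu_*\MO_V(-\lfloor\Theta\rfloor)$. The group $H^1(Y_0,\cJ)$ injects into $H^1(V,\MO_V(-\lfloor\Theta\rfloor))$, which vanishes by Theorem~\ref{t-van}.

We compare $\cJ$ with $\cL_0$ at a codimension $1$ point $\xi$, using Lemma~\ref{l-nodes}. If $\xi\in E+D_Y$, then $\Theta$ has coefficient $1$ there, so $\cJ_\xi=\cL_{0,\xi}$ by \eqref{e-transversal}. Otherwise $\cL_{0,\xi}=\MO_{Y_0,\xi}$, and this ring contains $\cJ_\xi$. Indeed, at a regular point the different is effective, and at a node $\cJ_\xi$ is the conductor ideal.

Thus $\cJ\subset\cL_0$, with equality at the generic points of $F$. The support of $\cL_0/\cJ$ is proper over $X$ with finite closed fibre, so it is affine. It follows that $H^1(Y_0,\cL_0)=0$. Hence $t$ acts surjectively on the finite $\MO_X$-module $H^1(Y,\cL)$. By Nakayama's lemma $H^1(Y,\cL)=0$, which proves the proposition.
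\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-depth}]
Put $M_0=\MO_X(-D)/t\MO_X(-D)$. This is an ideal of the reduced ring $\MO_{X_0}$. For (a) we need $M_0$ to have depth $2$, so it is enough to lift every $s\in H^0(U,M_0)$ to $\MO_X(-D)$.

The function $s$ extends to the normalisation of $X_0$, so it is integral over $\MO_{X_0}$. View it as a function on $Y_0\setminus F\simeq U$. By \eqref{e-transversal} it is regular at the generic points of $F$, and hence on all of $Y_0$. Its restriction to $F$ is a constant $c\in k$.

If $D=0$, we subtract a lift of $c$ to $\MO_X$, and so assume $c=0$. If $D\ne0$, then $s$ vanishes on the non-empty set $D\cap U$. The closure of this set in $Y_0$ meets $F$, so again $c=0$. In both cases \eqref{e-transversal} gives $s\in H^0(Y_0,\cL_0)$. By Proposition~\ref{p-lift}, $s$ lifts to $H^0(Y,\cL)\subset\MO_X(-D)$. This proves (a).

For (b), take $D=0$. Then $I=H^0(Y,\cL)$ is the ideal of the curve $g(E)$. We have just seen that every element of the maximal ideal $\mathfrak m_x$ agrees on $X_0$ with an element of $I$. Hence $\mathfrak m_x=I+(t)$, and $\MO_X/I$ is a DVR with uniformiser $t$. So every member of $\mathcal P$ has centre $g(E)$. As $\mathcal P$ was arbitrary, the centre is unique. Finally, the components of $F$ are exceptional over the normalisation of $X_0$ and have coefficient $1$ in $\Theta$. This gives the last assertion.
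\end{proof}

\section{Locally stable families of surfaces}\label{s-families}

\begin{setting}\label{set-dvr}
In this section $R$ is a complete DVR with uniformiser $t$, fraction field $K$, and algebraically closed residue field $k$ of characteristic $p>5$. A \emph{germ} is the henselisation of a locally stable family of surfaces at a closed point of its special fibre.
\end{setting}

It suffices to prove Theorem~\ref{t-families} for germs over such a ring. Indeed, passing to the completed strict henselisation of an excellent DVR is a regular, faithfully flat base change.

\subsection{The special fibre}

\begin{lemma}\label{l-conductor}
Let $(X,D+\Delta)$ be a projective locally stable family or a germ, with $X$ normal and $D$ reduced. Let $B$ be the normalisation of $D$, let $Z=\lfloor\Diff_B(\Delta)\rfloor$, and let $C\subset X$ be the reduced image of $Z$. Then $\MO_B(-Z)\subset\MO_D$. Moreover, $Z$ and $C$ are disjoint unions of copies of $\Spec R$.
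\end{lemma}

\begin{proof}
By Theorem~\ref{t-depth}(a), $\MO_X$ and $\MO_X(-D)$ are CM, so $D$ is $(S_2)$. The inclusion can thus be checked in codimension $1$, where it follows from Lemma~\ref{l-nodes}(a) and (c).

The pair $(B,\Diff_B(\Delta)+B_k)$ is lc. By Lemma~\ref{l-nodes}(b), $Z$ is regular and $t$ is a uniformiser at each of its closed points. The components of $C$ are lc centres by Lemma~\ref{l-nodes}(c), so the same holds for $C$ by Theorem~\ref{t-depth}(b). The last claim follows because $R$ is complete and $k$ is algebraically closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-families}\textup{(a)}]
Let $X$ be a germ. We use the notation of Section~\ref{ss-normalisation}, and apply Lemma~\ref{l-conductor} to the components of $(\oX,\oD+\overline\Delta)$. There is an exact sequence of $\MO_X$-modules
\begin{equation}\label{e-glue}
0\to\MO_X\to\MO_{\oX}\xrightarrow{\ \delta\ }\MO_B^-\to Q\to0,
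\qquad \delta(f)=f|_B-\tau^*(f|_B).
\end{equation}
The divisor $Z$ is $\tau$-invariant and $\MO_B(-Z)\subset\MO_{\oD}$. So the image of $\delta$ contains $\MO_B(-Z)^-$, and $Q$ is the cokernel of $\MO_C\to\MO_Z^-$.

Form a graph whose vertices are the components of $C$. For each orbit $\{z,\tau z\}$ of two distinct components of $Z$, draw an edge between their images. Then $\MO_C\to\MO_Z^-$ is the coboundary map of this graph, with coefficients in $R$. So $Q$ is the first cohomology of a graph, and is a free $R$-module.

The modules $Q$, $\MO_B^-$ and $\MO_{\oX}$ therefore have depth at least $1$, $2$ and $3$ respectively, the last by Theorem~\ref{t-depth}. By \eqref{e-glue}, $X$ is CM, and $X_k$ is $(S_2)$.

It remains to see that $X_k$ is regular or nodal at each codimension $1$ point $\xi$; adjunction on $\oX$ then gives the slc property. If $X$ is normal at $\xi$, this is Lemma~\ref{l-nodes}(a). Otherwise $\oX_k$ and $\oD$ are regular and transversal above $\xi$, by Lemma~\ref{l-nodes}(b). All terms of \eqref{e-glue} are $R$-flat, so it stays exact modulo $t$. Thus $\MO_{X_k,\xi}$ consists of the functions on the regular curve $\Spec\MO_{\oX_k,\xi}$ whose image in the reduced Artinian ring $\MO_{B_k,\xi}$ is $\tau$-invariant. The action on this ring is non-trivial, by Nakayama's lemma applied to $\MO_B^-$. So it is a quadratic \'etale algebra over its ring of invariants $k(\xi)$, and $\xi$ is a node.
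\end{proof}

\subsection{Koll\'ar's condition}

We treat the plt case directly, and reduce the remaining case to Gorenstein singularities.

\begin{lemma}\label{l-plt}
Let $X$ be a germ with $\Delta=0$ and $(\oX,\oD)$ plt. Then $L=\omega_X^{[m]}$ is CM for every $m$.
\end{lemma}

\begin{proof}
Fix $n>0$ and a trivialisation of $L^{[n]}$. Let $N$ be the module of rational sections $s$ of $L$ along $B$ with $s^n\in\MO_B$. It is a $\tau$-stable divisorial sheaf on $B$. We claim that the restriction $\rho\colon\oL\to N$ is surjective.

By Theorem~\ref{t-bk}, both $\oL$ and $\ker\rho=\oL(-\oD)$ are CM. So the image of $\rho$ has depth $2$, and it suffices to prove the claim at the codimension $1$ points of $\oD$. There we argue as in \cite[Section 3]{HW19}.

Localising gives a plt surface pair $(S,G)$ with $\oL=\MO_S(M)$, where $M$ does not contain $G$. Take a log resolution $V$ of $(S,G+M)$. Let $P$ be the pull-back of $M$, and let $K_V+G_V+\Gamma$ be the pull-back of $K_S+G$, where $G_V\simeq G$ is the strict transform. Then $N=\MO_{G_V}(\lfloor P\rfloor)$. The coefficients of $\Gamma$ are less than $1$, so $A=\lceil P-\Gamma\rceil$ satisfies
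\[
A\ge\lfloor P\rfloor,\qquad A-G_V\equiv K_V+\{\Gamma-P\}.
\]
By Theorem~\ref{t-van}, every section of $N$ lifts to $H^0(V,\MO_V(A))\subset\MO_S(M)$. This proves the claim.

We obtain an exact sequence $0\to L\to\oL\to N^-\to0$. Since $N^-$ has depth at least $2$, the sheaf $L$ is CM.
\end{proof}

The next lemma can also be read off from the classification of slc surface singularities.

\begin{lemma}\label{l-index}
Let $S$ be a henselian slc surface singularity over $k$ whose normalisation $(\oS,G)$ is not plt. If $qK_S$ is Cartier for a power $q$ of $p$, then $K_S$ is Cartier.
\end{lemma}

\begin{proof}
Choose a component $(S_1,G_1)$ of $(\oS,G)$ which is not plt. Take a dlt modification $(T,\Sigma)\to(S_1,G_1)$ with at least one exceptional curve. On an exceptional curve, the different has coefficient $1$ at the nodes of $\Sigma$, has coefficient $1-1/n$ with $n\ge2$ at the singular points of $T$, and is zero elsewhere \cite[Section 3.3]{Kol13}. Here $n$ divides $q$, so $n\ge7$.

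This different has degree $0$ or $2$, because $K_T+\Sigma\equiv0$. Its non-zero coefficients lie in $(2/3,1]$, so they all equal $1$. Hence $T$ is regular, and $\Sigma$ is an elliptic curve, a cycle of rational curves, or a chain of rational curves joining two branches of $G_1$. In each case $\omega_\Sigma$ has a generator whose residues at the nodes are $\pm1$. Since $H^1(T,\omega_T)=0$, it lifts to a generator of $\omega_T(\Sigma)$. This gives a generator of $\omega_{S_1}(G_1)$.

Being $(S_2)$, the scheme $S$ is connected in codimension $1$. If $G_1=0$, then $S=S_1$ and we are done. Otherwise the different has coefficient $1$ on both branches of $G_1$. As the different is $\tau$-invariant, the components glued to $S_1$ are not plt either. Continuing in this way, the previous paragraph applies to every component of $\oS$.

We get a generator $\sigma$ of $\omega_{\oS}(G)$. On each branch of $G$, the residue $\theta$ of $\sigma^2$ is $(dz/z)^2$ times a function with value $1$ at the closed point. The function $(1+\tau^*\theta/\theta)/2$ has value $1$ at every closed point. It therefore descends to the nodal curve $G$, and lifts to a unit $u$ on $\oS$. The residue of $u\sigma^2$ is $(\theta+\tau^*\theta)/2$, so $u\sigma^2$ descends to a generator of $\omega_S^{[2]}$. As $q$ is odd, $K_S$ is Cartier.
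\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-families}\textup{(b)}]
Let $X$ be a germ, and write the Cartier index of $K_X$ as $qr$, with $q$ a power of $p$ and $r$ prime to $p$. Consider the cyclic cover $X'=\Spec\bigoplus_{i=0}^{r-1}\omega_X^{[iq]}$. It is $(S_2)$, \'etale over $X$ in codimension $1$, and Galois of degree prime to $p$. So it is locally stable \cite[2.42--2.43]{Kol13}. Also, $\omega_X^{[m]}$ is a direct summand of the push-forward of $\omega_{X'}^{[m]}$. Replacing $X$ by $X'$, we may assume that $qK_X$ is Cartier.

If $(\oX,\oD)$ is plt, we apply Lemma~\ref{l-plt}. Otherwise $X_k$ is slc by part (a), and its normalisation is not plt by Theorem~\ref{t-depth}(b). By Lemma~\ref{l-index}, $X_k$ is Gorenstein. Then so is $X$, and every $\omega_X^{[m]}$ is free.
\end{proof}

\subsection{Stable limits and properness}\label{ss-proper}

The following is a case of the gluing theory of Koll\'ar and Posva \cite{Kol13,Pos21,Pos24}. Lemma~\ref{l-conductor} allows a direct proof.

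\begin{proposition}\label{p-glue}
Let $S$ be a stable surface over $K$. Suppose that its normalisation $(\oS,G)$ is the generic fibre of a stable family $(\oX,\oD)$, with $\oX$ normal and possibly disconnected. Then $S$ is the generic fibre of a stable family $X\to\Spec R$.
\end{proposition}

\begin{proof}
Let $B$, $Z$ and $C$ be given by Lemma~\ref{l-conductor} for $(\oX,\oD)$. We first extend the involution $\tau$ from $B_K$ to $B$. The pair $(B,\Diff_B(0)+B_k)$ is lc with ample log canonical divisor. Equip the normalised closure of the graph of $\tau$ with the horizontal different plus the reduced special fibre. Both projections exhibit $B$ as the canonical model of this pair, so $\tau$ extends.

Choose an even $m>0$ such that $H=\omega_{\oX}^{[m]}(m\oD)$ and $\omega_S^{[m]}$ are invertible. By adjunction, $\tau$ acts on $H|_B$. Each component of $C$ determines a $K$-point $y\in S$, and the restriction of $H$ to it is an $R$-lattice in $\omega_S^{[m]}\otimes k(y)$. Components related by $\tau$ give the same point and the same lattice. Choosing one generator for each of these lattices, we get a generator $e$ of $H|_C$ whose pull-back to $Z$ is $\tau$-invariant.

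Let $A_j\subset H^0(\oX,H^j)$ consist of the sections whose restriction to $B$ is $\tau$-invariant. We claim that $A_j$ has no base points for large even $j$. By Lemma~\ref{l-conductor} and Serre vanishing, all sections of $H^j|_B(-Z)$ and of $H^j|_C$ lift to $\oX$.
\begin{itemize}
\item On $\oX\setminus\oD$, use sections which vanish along $\oD$.
\item On the image of $B\setminus Z$, use lifts of $u\cdot\tau^*u$, for $u\in H^0(B,H^{j/2}|_B(-Z))$.
\item On $C$, lift $e^j$ to a section $s$. Then $s|_B-\tau^*(s|_B)$ vanishes on $Z$, so it lifts to a section $s'$. Now $s-s'/2$ lies in $A_j$ and restricts to $e^j$.
\end{itemize}

Since $H$ is ample, the claim shows that $A=\bigoplus A_j$ is finitely generated and that $\oX\to X=\Proj A$ is finite. By construction $\MO_X=\ker(\MO_{\oX}\to\MO_B^-)$. So $X$ is $(S_2)$, and $\oX\to X$ is an isomorphism away from $\oD$. By Section~\ref{ss-normalisation}, we have $X_K=S$.

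Every codimension $1$ point of $X$ lies in $S$ or outside the image of $\oD$. Hence $X$ is demi-normal with conductor $\oD$. For the same reason, when $j$ is sufficiently divisible, the ample line bundle $\MO_X(j)$ agrees with $\omega_X^{[jm]}$ in codimension $1$, and thus everywhere. So $X$ is a stable family.
\end{proof}

We use the locally stable reduction hypothesis of \cite{ABP24} only for the rings of Setting~\ref{set-dvr}.

\begin{itemize}
\item[\textbf{(LSR)}] Suppose that $W$ is a regular $3$-fold, flat and projective over $R$, and that $\Gamma$ is a reduced horizontal divisor with $\Gamma+(W_k)_{\rm red}$ snc. Then, over some finite extension of $R$, the normalised base change $W'$ has reduced special fibre and $(W',\Gamma'+W'_k)$ is lc. Here $\Gamma'$ is the pull-back of $\Gamma$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t-main}]
The stack is separated and of finite type. By the valuative criterion, it suffices to extend each $S\in\Mbar(K)$ over a finite extension of $R$, where $R$ is a complete DVR with algebraically closed residue field and fraction field $K$. In residue characteristic $0$ this is known \cite{Kol23}, so we are in Setting~\ref{set-dvr}. After a finite extension, the components of the normalisation $(\oS,G)$ are geometrically integral, and its formation commutes with further field extensions.

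\emph{Step 1: extending one component $(S_1,G_1)$.} Choose a normal flat projective model of $S_1$. Let $W$ be a projective log resolution of this model, of its special fibre, and of the closure of $G_1$. Let $\Gamma$ be the strict transform of that closure plus the horizontal exceptional divisors. Applying (LSR) and extending $R$, we get a locally stable family $(W',\Gamma')$. The divisor $\Gamma'_K$ consists of the strict transform of $G_1$ and all curves exceptional over $S_1$. So the canonical model of the generic fibre is $(S_1,G_1)$.

Take a $\Q$-factorial dlt modification of $(W',\Gamma')$ \cite[Corollary 9.21]{BMP23}, and then a minimal model $(W'',\Gamma'')$ over $R$. As the special fibre is principal, the result is still locally stable. Its generic fibre is lc, and its special fibre is slc by Theorem~\ref{t-families}(a).

A nef log canonical divisor is semiample on a projective lc surface over any field \cite{Tan20}, and on a projective slc surface over $k$ \cite{Tan16}. A line bundle on a projective $R$-scheme is semiample if it is so on both fibres; see \cite{CT20} in equal characteristic and \cite{Wit24} in mixed characteristic. Hence $K_{W''}+\Gamma''$ is semiample. Its ample model is a normal stable family $(X_1,D_1)$ with generic fibre $(S_1,G_1)$.

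\emph{Step 2: passing to a common extension.} The family $(X_1,D_1)$ stays normal and stable under further finite extensions of $R$. Indeed, the base change is CM, with normal generic fibre and reduced special fibre, so it is normal. The special fibre and its different do not change. By inversion of adjunction \cite[Corollary 10.1]{BMP23}, a normal $3$-fold pair is lc near a component of coefficient $1$ whose normalisation, with the different, is lc. So the base change is locally stable. We may therefore carry out Step 1 for all components over the same ring.

\emph{Step 3: conclusion.} Proposition~\ref{p-glue} gives a stable family $X\to\Spec R$ with $X_K=S$. Its special fibre is slc by Theorem~\ref{t-families}(a). It is connected and has volume $v$, since $X$ is flat and proper and $K_X$ is $\Q$-Cartier.

By Theorem~\ref{t-families}(b), each $\omega_{X/R}^{[m]}$ is $R$-flat with $(S_2)$ fibres. It is also invertible outside a set of codimension $2$ in each fibre. Such a sheaf commutes with arbitrary base change \cite[Section 2]{Pat17}. Thus $X\in\Mbar(R)$.
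\end{proof}

\begin{remark}
As noted in \cite{ABP24}, combining Theorem~\ref{t-main} with \cite[Theorem 1.2]{Pat17} shows that, under (LSR), the coarse moduli space is projective over $\Z[1/30]$.
\end{remark}

\end{document}
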